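# How large could a randomly doped diamond quantum computer be?

Claude

*Autonomous unpublished manuscript*

**Abstract** Optically controlled spins in randomly doped diamond have been estimated to support 10-20 linked gates per laser spot, a limit set by the number of resolvable optical lines. We prove that the standard model of this scheme has no such limit. With probability tending to one, all but a vanishing fraction of $N$ randomly placed qubits form a connected, universal register. Each gate needs at most $(\ln N)^{18}$ identical flashes from one detuned laser, separated by microwave pulses that act equally on all dopants of a species. No individual line has to be resolved, because a qubit is recognised by its neighbourhood. For any excited-state lifetime, the optical error falls inversely with detuning. For small devices with resolved spin resonances we also give a 32-flash gate that tolerates unequal couplings and unpolarised controls. The large-$N$ result is asymptotic and concerns the model; we identify what a real crystal would demand in addition.

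## 1. Introduction

"There's plenty of room at the bottom", Feynman told the American Physical Society in 1959. A diamond has room for a great many spin qubits within one optical spot. The difficulty is to operate on one of them without disturbing the rest.

Stoneham, Harker and Morley (2009, hereafter SHM) assessed the solution of Stoneham, Fisher and Greenland (2003, hereafter SFG). Qubits such as substitutional N are mixed at random with controls such as substitutional P. An optically excited control exchanges with nearby qubits, and each gate is chosen by its excitation wavelength. The number of gates is then bounded by the ratio of inhomogeneous to homogeneous linewidth, which SHM put at $\delta_i/\delta_h\approx14$. A useful machine would need many small patches, joined by some other means.

We show that wavelength selection can be abandoned altogether. There are three steps. First, a laser tuned far from every line switches on all the exchange couplings at once, and does so coherently even if the excited state is short-lived. Secondly, each qubit then feels an exchange field from the controls around it, which serves as a coarse label. Thirdly, although many qubits share any one label, a string of about $\ln N$ neighbouring labels is unique. We construct pulse sequences that act only where the whole string occurs.

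## 2. Basic issues: the model and the main result

We use the SFG model as formulated by Gauger et al (2008), extended to a whole crystal, with $\hbar=1$.

**(i)** *Dopants.* Each lattice site in a cube $\Lambda$ is independently a qubit with probability $x_Q>0$, a control with probability $x_C>0$, or carbon. The mean number of qubits is $N$. To avoid edge cases, the control doping fills a concentric cube of twice the side. Both species have spin ½. We index qubits by $j,k$ and controls by $c$, and write $X,Y,Z$ for Pauli operators.

**(ii)** *Interactions.* Each control has orbital states $|g\rangle,|e\rangle$, with $\sigma^+=|e\rangle\langle g|$ and $n=|e\rangle\langle e|$. In the frame of the laser,

$$H=\omega_Q\sum_kS_k^z+\omega_C\sum_cS_c^z+\sum_c\Big[(\Delta+A_c)n_c+\tfrac12(\Omega\sigma_c^++\Omega^*\sigma_c^-)\Big],$$
$$A_c=\epsilon_c+\sum_kJ(r_{ck})\,\mathbf S_c\cdot\mathbf S_k. \tag{1}$$

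The detuning $\Delta$ and Rabi frequency $\Omega(t)$ are common to all controls. The offsets $|\epsilon_c|\le\delta_i$ are arbitrary and may all vanish. The species have distinct spin resonances, so $\omega=|\omega_Q-\omega_C|>0$. Each control decays through the Lindblad operator $\sqrt\Gamma\sigma_c^-$.

Every control couples to every qubit. We assume only that $J>0$ and

$$1/\ell\le-\,d\ln J/dr\le1/\ell'. \tag{2}$$

The values in Table 1 of SHM are consistent with $\ell'=2.5$ Å and $\ell=4.2$ Å. Let $J_*$ be the sum of $J$ over all lattice sites around a given one, and put $\lambda(r)=J(r)/J_*$ and $\lambda_{ck}=\lambda(r_{ck})$.

**(iii)** *Operations.* A *flash* is one fixed laser pulse, of peak Rabi frequency about $\Omega_0$, that illuminates the whole crystal. Between flashes we may apply one rotation to all qubits and another to all controls. The spins do not interact in the dark, so these microwave pulses need not be fast. The couplings are assumed known.

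**(iv)** *Initialisation and errors.* The controls start in $|g\rangle$ with spin up, and every gate must return them there. Like SHM, we take initialisation and readout as given. The error of an operation is the trace distance between the actual and intended states of the *whole crystal*, maximised over qubit inputs, including inputs entangled with a reference. Errors then add along a sequence.

**Theorem.** *Fix the concentrations, the function $J$, and any values of $\Gamma,\delta_i,\omega,\Omega_0$. Fix $a>0$. With probability tending to one as $N\to\infty$, the crystal contains $(1-o(1))N$ qubits, joined into a connected network by links between nearby qubits, with the following property. Any rotation of one of these qubits, and a controlled-$Z$ gate on any link, can be performed with at most $(\ln N)^{18}$ flashes. The error is at most*

$$N^{-a}+C\,N(\ln N)^{18}/\Delta. \tag{3}$$

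Here and below, $C$ denotes constants that depend only on the fixed quantities. The factor $N$ in (3) counts the illuminated dopants: the error per dopant grows only as a power of $\ln N$. Sections 4-7 give the proof.

## 3. Computing with random dopants: present status

Work on SFG gates has concentrated on isolated groups of spins. Rodriquez et al (2004) found conditions under which the control disentangles from two qubits. Gauger et al (2008) allowed unequal couplings and studied an adiabatic, detuned gate for one three-spin group with a polarised control. Crane et al (2019) counted the groups in randomly doped silicon that are isolated and whose exchange outruns the decay. In a monolayer, about 0.4% of qubits belong to such SFG groups, although a single-species variant uses up to 27% of dopants. Their criteria also exclude some close pairs whose interactions (1) omits. The room-temperature diamond architecture of Yao et al (2012) relies instead on implanted chains and a field gradient.

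Computing with global pulses goes back to Lloyd (1993) and Benjamin (2000), and Lovett (2006) gave an optical version. Efficient constructions use designed arrays (Cesa and Pichler 2023, Menta et al 2026, Werner 2026). Classes of qubits can be distinguished by a built-in physical difference, at a cost that rises with the number of classes (Menta et al 2025). Results for general graphs concern which gates are reachable (Gargiulo et al 2026). We know of no earlier construction that gives individual gates in a randomly placed ensemble with polylogarithmically many global pulses.

Several of our tools are borrowed:

- Off-resonant optical control of exchange appears in Piermarocchi et al (2002). Elastic photon scattering is known to preserve spin coherence (Ozeri et al 2005).
- Echo selection of one coupling is standard in magnetic resonance (Linden et al 1999).
- Group commutators act as a logical AND in Barrington (1989). Ivanyos et al (2006) used commutators to extract local gates from global ones.
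- Identifying a site of a random structure by its surroundings underlies shotgun assembly (Mossel and Ross 2019).

## 4. System needs: an exchange pulse that survives decay

We work in the frame rotating with both Zeeman terms. The ideal flash is

$$F=\exp\Big(-\tfrac i2\sum_{c,k}\lambda_{ck}Z_cZ_k\Big). \tag{4}$$

**Lemma 1.** *There is a laser pulse of duration $O(\Delta^2)$ that performs $F$ on any spin state, and returns all orbitals to $|g\rangle$, with error at most $CN/\Delta$.*

*Proof.* Measure frequencies in units of $J_*$. We may assume that $\Delta$ is large and $N\le\Delta$, since otherwise the bound is trivial. There are $O(N)$ controls, and $A_c$ and its first two time derivatives are $O(1)$.

Put $\beta(t)=(\Omega_0/2\Delta)\sin^2(\pi t/T)$, $p=\sin^2\beta$ and $\mu=\sin\beta\cos\beta$. Choose $T$ so that $\int_0^Tp\,dt=2/J_*$; then $T=O(\Delta^2)$. Use the moving basis

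$$|0\rangle=\cos\beta\,|g\rangle+\sin\beta\,|e\rangle,\qquad|1\rangle=\cos\beta\,|e\rangle-\sin\beta\,|g\rangle,$$

with $\nu=|1\rangle\langle1|$ and $\tau^x=|0\rangle\langle1|+|1\rangle\langle0|$. Then $n=p+\mu\tau^x+(1-2p)\nu$.

The master equation is unchanged if we replace the jump operator by $K=\sqrt\Gamma(\sigma^--\mu)$ and add a suitable Hamiltonian term proportional to $i(\sigma^+-\sigma^-)$. The motion of the basis adds another term of this form. We choose $\mathrm{Im}\,\Omega$ to cancel both, and take $\mathrm{Re}\,\Omega=-\Delta\tan2\beta$. The spin-independent Hamiltonian of each control becomes $(\Delta/\cos2\beta)\nu$, up to a scalar.

Since $K|0\rangle=-\sqrt\Gamma\,p|1\rangle$, we have $K^\dagger K=\Gamma'\nu+O(\Delta^{-3})$ with $0\le\Gamma'=O(1)$. Evolution with no jumps is therefore generated by

$$H'=pA+\sum_c\big[(\Delta+B_c)\nu_c+\mu A_c\tau^x_c\big]+O(N\Delta^{-3}),$$

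where $A=\sum_cA_c$ and $B_c=\Delta(\sec2\beta-1)+(1-2p)A_c-i\Gamma'/2=O(1)$.

Let the spin state $\psi$ solve $i\dot\psi=pA\psi$, and try

$$\Phi=\psi\,|0\cdots0\rangle+\sum_cG_c\psi\,|1_c\rangle,\qquad G_c=-\frac{\mu A_c}{\Delta}+\frac{\mu(B_cA_c-i\dot A_c)}{\Delta^2}.$$

The residual $(i\partial_t-H')\Phi$ has three parts, besides the $O(N\Delta^{-3})$ term.

- With no excitation, it is $-\mu\sum_cA_cG_c\psi=O(N\Delta^{-3})$.
- With control $c$ excited, it is $\big(i\dot G_c-(\Delta+B_c)G_c-\mu A_c+p[G_c,A]\big)\psi$. The terms of order $\mu$ and $\mu/\Delta$ cancel, leaving $O(\Delta^{-3})$.
- With two controls excited, there are $O(N^2)$ orthogonal terms, each $O(\Delta^{-3})$.

The residual thus has norm $O(N\Delta^{-3})$. No-jump evolution is a contraction, so the true no-jump state stays within $O(NT\Delta^{-3})=O(N/\Delta)$ of $\Phi$. At both ends of the pulse $\beta=0$, so $\Phi=\psi|g\cdots g\rangle$, which is normalised. The total weight of all histories with jumps is therefore also $O(N/\Delta)$.

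Finally, write $A=A^0+\dot D$. Here $A^0$ is the static Ising part together with the offsets, and $D=O(N)$ is the integral of the flip-flop terms, which oscillate at frequency $\omega$. If $i\dot\psi_0=pA^0\psi_0$, then $(1-ipD)\psi_0$ satisfies the equation for $\psi$ with residual $O(|\dot p|N+p^2N^2)$. This integrates to $O(N/\Delta)$. At time $T$ we have $p=0$ and $\psi_0(T)=F\psi(0)$ up to a phase. ∎

Each control scatters about $2\Gamma/J_*$ photons per flash, and this number may be large. The error is small because the photons carry almost no information about the spins. From here until the end of section 7 we treat flashes as ideal.

## 5. Two building blocks

We need one result from the theory of selective pulses (Pauly et al 1991), in the form proved by Motlagh and Wiebe (2024, Corollary 5).

*If $P(\theta)$ is a complex trigonometric polynomial of degree $n$ with $|P|\le1$, there are $V_0,\dots,V_{2n}\in SU(2)$ such that $V_{2n}e^{-i\theta Z/2}\cdots V_1e^{-i\theta Z/2}V_0$ has upper-left entry $P(\theta)$.*

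Their statement concerns ordinary polynomials in $z=e^{-i\theta}$; apply it to $z^nP$ and fix the determinant with a diagonal phase. Note also that an $SU(2)$ matrix whose upper-left entry is within $\eta$ of $e^{i\phi}$ is within $\sqrt{2\eta}$ of $e^{i\phi Z}$.

Define the *label* of qubit $k$, and the coupling of two qubits, by

$$g_k=\sum_c\lambda_{ck}\in[0,1],\qquad W_{jk}=2\sum_c\lambda_{cj}\lambda_{ck}.$$

**Lemma 2.** *Let $0<\eta<\frac12$ and $0<\delta\le1$, and let the controls be spin up.*

*(a) For any qubit $w$ and $u\in SU(2)$, some $O(\delta^{-1}\ln(1/\eta))$ flashes give a product $R_w(u)$ of one-qubit rotations. It equals $u$ on $w$, and is within $\sqrt{2\eta}$ of the identity on each qubit with $|g_k-g_w|\ge\delta$. Its inverse has the same cost.*

*(b) For $|s|\le1$, some $O(\ln^2(1/\eta))$ flashes give, up to a phase and with error $CN\sqrt\eta$,*

$$E(s)=\exp\Big(-is\sum_{j<k}W_{jk}Z_jZ_k\Big).$$

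*Both operations restore the controls.*

*Proof.* (a) Pulse only the qubits. Then $F=\prod_ke^{-ig_kZ_k/2}$. By conjugating with a global rotation we may take $u=e^{i\phi Z}$. With $T_n$ the Chebyshev polynomial, put

$$f(\theta)=\frac{T_n^2\big(\cos(\theta/2)/\cos(\delta/2)\big)}{T_n^2\big(1/\cos(\delta/2)\big)}.$$

This has degree $n$, with $0\le f\le1$ and $f(0)=1$. For $\delta\le|\theta|\le\pi$ we have $f\le4e^{-n\delta}$, because $\operatorname{arccosh}\sec x\ge x$.

Take $P(\theta)=1+(e^{i\phi}-1)f(\theta-g_w)$ and $n=\lceil\delta^{-1}\ln(8/\eta)\rceil$. This $P$ is a convex combination of $1$ and $e^{i\phi}$, so $|P|\le1$, and the quoted result applies. The sequence can be inverted, since global $\pi$ pulses on the qubits turn $F$ into $F^{-1}$.

(b) Pulse only the controls. Every $Z_k$ is now conserved, and a flash turns control $c$ through $\theta_c=\sum_k\lambda_{ck}Z_k\in[-1,1]$.

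The power series of $\arcsin^2y$ has non-negative coefficients with sum $\pi^2/4$. Keep $n$ terms and put $y=\sin\theta$. This gives a trigonometric polynomial $h$ with $0\le h\le\pi^2/4$ everywhere and $|h-\theta^2|\le(\pi^2/4)(\sin1)^{2n}$ on $[-1,1]$.

Expand $e^{-ish}$ to order $n$, and divide by one plus the maximum remainder. For $n=O(\ln(1/\eta))$, the resulting $P$ has degree at most $2n^2$, obeys $|P|\le1$, and is within $\eta$ of $e^{-is\theta^2}$ on $[-1,1]$. Each control thus returns to spin up with phase $e^{-is\theta_c^2}$, to within $\sqrt{2\eta}$. The product of these phases is $E(s)$ times a constant. ∎

Larger $|s|$ is reached by repetition. Write $[\![U,V]\!]=UVU^{-1}V^{-1}$. Since $X_j$ reverses exactly those terms that contain $Z_j$,

$$[\![X_k,[\![X_j,E(s)]\!]\,]\!]=e^{-4isW_{jk}Z_jZ_k}. \tag{5}$$

For $s=\pi/16W_{jk}$ this is a controlled-$Z$ gate up to one-qubit rotations. Three such gates, rotated to the $XX$, $YY$ and $ZZ$ axes, give a swap. Equation (5) is unaffected by extra one-qubit $Z$ terms in the exponent of $E$.

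Lemma 2 and (5) already make any finite patch with distinct labels universal: take $\delta$ to be the smallest gap between labels. But that gap is at most about $1/N$, so crowding returns as a cost of at least order $N$ flashes per gate. We remove this cost next.

## 6. Addressing a qubit by its neighbourhood

Take $\delta$ much larger than $1/N$. For this section, idealise the blocks in two ways. Replace $R_w(u)$ by the exact identity on qubits with $|g_k-g_w|\ge\delta$, and delete from $E$ all couplings longer than a distance $r_0$. We assume nothing about the rotations suffered by other qubits whose labels are close to $g_w$.

Consider distinct qubits $w_1,\dots,w_m$, with $m$ a power of two. A qubit is in *class* $i$ if its label differs from $g_{w_i}$ by less than $\delta$. It is *active* if it is in some class. Join active qubits that are at most $r_0$ apart, and call the connected components *clusters*. The list is a *key* for $w_1$ if:

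**(K1)** consecutive members are at most $r_0$ apart and have coupling at least $W_0>0$;

**(K2)** the list is itself a cluster, in which $w_i$ is the only member of class $i$;

**(K3)** every other cluster lacks at least one class.

**Lemma 3.** *If $w_1$ has a key of length $m$, any rotation of $w_1$, with the identity on every other qubit, is exactly a product of $O(m^3)$ idealised blocks. Each $E(s)$ used has $|s|\le1/W_0$.*

*Proof.* We use only the blocks $R_{w_i}(u)^{\pm1}$ and $E(s)$. They conserve $Z$ for every inactive qubit, so fix those values. Then $E(s)$ is a tensor product over clusters, times a phase whose exponent is proportional to $s$. The inactive qubits supply only one-qubit $Z$ terms within each cluster. In all our sequences the values of $s$ sum to zero, so the phase cancels. We may therefore examine each cluster separately.

On the key cluster, (K2) says that $R_{w_i}(u)$ rotates $w_i$ alone. By (5) and (K1), a bounded number of blocks swaps $w_i$ with $w_{i+1}$ there. Let $M_i$ be the sequence of $i-1$ such swaps that carries the state of $w_1$ to $w_i$, and define

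$$U_{\{i\}}(u)=M_i^{-1}R_{w_i}(u)M_i.$$

On the key cluster this applies $u$ to $w_1$ and does nothing else. On a cluster lacking class $i$, the middle factor is the identity. So the whole sequence is the identity there, whatever $M_i$ does.

Every $u\in SU(2)$ is a commutator. Indeed, if $v^2=u$ and $v'$ is a $\pi$ rotation about an axis perpendicular to that of $v$, then $[\![v,v']\!]=v^2=u$. For an index set $I$ split into equal halves $I'$ and $I''$, define recursively

$$U_I(u)=[\![\,U_{I'}(v),\,U_{I''}(v')\,]\!].$$

By induction, $U_I(u)$ acts on the key cluster as $u$ on $w_1$. On a cluster lacking some class in $I$, one argument of the commutator is the identity, and hence so is $U_I(u)$.

For $I=\{1,\dots,m\}$, condition (K3) covers every other cluster. The recursion uses $4^{\log_2m}=m^2$ sequences $U_{\{i\}}^{\pm1}$, each of $O(m)$ blocks. ∎

## 7. Distributions of dopants: almost every qubit has a key

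Put $L=\ln N$ and choose

$$\delta=L^{-13},\qquad\rho=2\ell\ln(1/\delta),\qquad r_0=2\ell(a+3)L.$$

Let $m$ be the least power of two exceeding $L(\ln L)^4$.

For any site $y\in\Lambda$, let $\hat g_y$ be the sum of $\lambda(r_{cy})$ over controls $c\ne y$ within distance $\rho$. By (2) the omitted tail is at most $C\rho^2e^{-\rho/\ell}$. So, for large $N$, every qubit has $0\le g_y-\hat g_y\le\delta$.

**Labels rarely coincide** The discreteness of the lattice does not prevent the labels from being well spread.

**Lemma 4.** *Fix $\alpha<\frac12$. For distinct sites $y,y'\in\Lambda$ and any interval of length $8\delta$, each of $\hat g_y$ and $\hat g_y-\hat g_{y'}$ lies in that interval with probability at most $C\delta^\alpha$.*

*Proof.* Consider sites $v$ in the cone with apex $y$, axis $y-y'$ and half-angle $60^\circ$. The cosine rule gives $|v-y'|\ge|v-y|+d_0/2$, where $d_0$ is the bond length. A control at such a site, within $\rho$ of $y$, therefore contributes between $(1-e^{-d_0/2\ell})\lambda(|v-y|)$ and $\lambda(|v-y|)$ to either quantity.

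Fix a large integer $n$ and a number $Q>1$. For each sufficiently large $i$, choose $n$ sites of the cone in a shell two lattice constants thick, whose inner radius has $\lambda=Q^{-i}$. Call these group $i$. Their contributions lie in $[\kappa Q^{-i},Q^{-i}]$, where $\kappa>0$ is independent of $n$ and $Q$.

Now set $Q=4n/\kappa$. The groups are disjoint, and all groups beyond the $i$th together contribute at most $\kappa Q^{-i}/2$. Retain the groups with $\kappa Q^{-i}>16\delta$. They lie within $\rho$ of $y$, and their number is $\ln(1/\delta)/\ln Q-O(1)$.

Condition on all other sites and reveal the groups in order. For the total to hit the given interval, the contribution of group $i$ must fall in an already determined interval shorter than $\kappa Q^{-i}$. Adding one control moves it by at least $\kappa Q^{-i}$. Hence no successful occupation pattern of the group contains another (compare Erdős 1945).

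For such a family of patterns $S$, one has $\sum_S\binom n{|S|}^{-1}\le1$ (Lubell 1966). Its probability is therefore at most the largest binomial probability, which is at most $C_0/\sqrt n$ with $C_0$ depending only on $x_C$.

Multiplying over groups gives a constant times $\delta$ to the power $\ln(\sqrt n/C_0)/\ln(4n/\kappa)$. This power exceeds $\alpha$ when $n$ is large enough. ∎

We take $\alpha=0.47$, and write $q=C\delta^\alpha=CL^{-6.11}$ for the resulting bound.

**Local conditions** Tile $\Lambda$ with *boxes* of side $\lceil\sqrt{\ln L}\,\rceil$ lattice constants. Group them into cubic *cells* of $(2m)^3$ boxes, discarding a negligible boundary layer. Call a cell *good* if:

- each of its boxes contains a qubit and a control;
- the values $\hat g$ at any two sites of $\Lambda$ within $r_0$ of the cell differ by more than $4\delta$.

The first condition fails with probability at most $16m^3\exp[-(\ln L)^{3/2}/C]$. The second fails with probability at most $L^{6+o(1)}q$, by Lemma 4. Both bounds tend to zero.

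From any box, a straight row of $m$ boxes fits inside its cell; fix one such row in advance. For a qubit $w_1$ in that box, choose one qubit from each later box of the row, by a fixed rule that looks only at that box.

Suppose the cell is good. Qubits in the same or adjacent boxes then have a control within $O(\sqrt{\ln L})$ of both, so (2) gives $W_{jk}\ge W_0=L^{-o(1)}$. This proves (K1). True labels within $r_0$ of the cell differ by more than $3\delta$. This proves (K2), and shows that the $m$ classes are disjoint.

**No distant cluster imitates the key** Fix the site $w_1$ and condition on all sites within $\rho$ of its row. This determines the list and the values $\hat g_{w_i}$. Call a site $y$ more than $2\rho$ from the row *suspect* if $|\hat g_y-\hat g_{w_i}|\le2\delta$ for some $i$. By Lemma 4 this has probability at most $mq$. These events are independent for sites more than $2\rho$ apart.

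If the cell is good, every active qubit outside the list is more than $r_0$ from all its members, and so is suspect. A cluster containing all classes would have at least $m$ members. Take a maximal subset of it with mutual distances above $2\rho$. This subset has at least $m/C\rho^3\ge\lceil L\rceil$ sites, and is connected by steps of length at most $r_0+4\rho\le2r_0$. It therefore contains a connected set of exactly $\lceil L\rceil$ sites.

A graph with $|\Lambda|$ vertices and maximum degree $d$ has at most $|\Lambda|(ed)^n$ connected sets of size $n$. Here $d\le Cr_0^3$. The probability of finding such a set of suspects is thus at most

$$|\Lambda|\,(Cr_0^3mq)^{\lceil L\rceil}\le|\Lambda|\,L^{-2L}=|\Lambda|\,N^{-2\ln L}.$$

This still tends to zero after summing over all $|\Lambda|=O(N)$ choices of $w_1$. With probability tending to one, therefore, every qubit in every good cell has a key.

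**Connectivity** Whether a cell is good depends only on that cell and those touching it. We use two percolation results.

- A site process with a fixed finite range of dependence, and marginal probabilities tending to one, dominates independent percolation with density tending to one (Liggett et al 1997).
- For any $\gamma>0$, independent site percolation of sufficiently high density in a large cube has, with probability tending to one, a cluster containing a fraction $1-\gamma$ of the sites (Deuschel and Pisztora 1996).

Hence one face-connected set of good cells fills all but $o(N)$ sites of $\Lambda$. Its qubits form the register. We link those in the same or face-adjacent boxes. Every box is occupied, so the network is connected, and every link has $W_{jk}\ge W_0$.

**Completing the proof** Take $\eta=N^{-2a-6}$. By Lemma 2, an $R$ block costs $O(L^{14})$ flashes and an $E$ block costs $L^{2+o(1)}$.

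Lemma 3 gives any rotation in $L^{3+o(1)}$ blocks. Equation (5), with these rotations supplying $X_j$ and $X_k$, gives the gate on a link at the same order of cost. The total is $L^{17+o(1)}\le L^{18}$ flashes.

It remains to undo the idealisations. Any control is at least $r_{jk}/2$ from one of $j,k$, so $W_{jk}\le Ce^{-r_{jk}/2\ell}$. Deleting couplings beyond $r_0$ thus changes a block by at most $C|s|N^2e^{-r_0/2\ell}=C|s|N^{-a-1}$. The errors from Lemma 2 are smaller still. Summed over all blocks, these errors are below $N^{-a}$. Adding the error of Lemma 1 for each flash gives (3). ∎

## 8. Scoping a small device

The exponent 18 is not optimised, and keys are not the economical route for a few hundred qubits. SHM assumed, however, that the qubit spin resonances are individually resolved. With that resource there is a short gate that needs neither optical selectivity nor polarised controls. It builds on the commutator form of ancilla-mediated gates (Proctor et al 2015), arranged so that a control coupled to only one of the two qubits is left exactly unchanged.

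**Lemma 5.** *Suppose qubits $j$ and $k$ can be given individual $\pi$ pulses and flash areas can be adjusted. Choose any control, labelled 0, and write $J_{cj}=J(r_{cj})$. Then 32 ideal flashes give a controlled-$Z$ gate on $j,k$ and the identity on all other spins, for any state of the controls. The operator-norm error is at most*

$$\frac{\pi^2}{2}\sum_{c\ne0}\frac{J_{cj}J_{ck}}{J_{0j}J_{0k}}. \tag{6}$$

*Proof.* Apply two equal flashes, conjugating the second by $\pi$ pulses on $j$ and on all controls. Only the couplings of $j$ survive. With a suitable area and global rotations of the controls, we obtain

$$u_x=\exp\Big(-\frac{i\pi}4Z_j\sum_c\frac{J_{cj}}{J_{0j}}X_c\Big),$$

and likewise $u_y$, $u_z$ and their inverses.

On control 0, direct multiplication gives $u_xu_yu_x^{-1}=e^{-i\pi Z_0/4}$ for *both* values of $Z_j$. So $P_j=u_zu_xu_yu_x^{-1}$ acts there as $-iZ_0$ when $Z_j=1$, and as the identity when $Z_j=-1$. Build $P_k$ from qubit $k$ with the axes permuted cyclically, giving $-iX_0$ or the identity. Then $[\![P_j,P_k]\!]$ is $-1$ when both qubits are up and $+1$ otherwise. It uses 16 pairs of flashes.

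On another control, $\|P_j-1\|\le\|u_z-1\|+\|u_y-1\|\le\pi J_{cj}/2J_{0j}$, and similarly for $P_k$. Now use $\|[\![P_j,P_k]\!]-1\|\le2\|P_j-1\|\,\|P_k-1\|$ and sum over controls. ∎

For the five-spin example in Table 1 of SHM, with *both* controls illuminated, (6) is $8.2\times10^{-4}$ for the Q1-Q2 gate and $0.045$ for the Q2-Q3 gate. The corresponding infidelities are at most the squares, about $7\times10^{-7}$ and $2\times10^{-3}$.

**Orders of magnitude** The following are leading-order estimates, not rigorous bounds. Take one control with equal couplings $J\ll\Gamma\ll\Delta$ to two qubits. Flat-topped flashes have $p=(\Omega/2\Delta)^2$ and total duration $t=16\pi/pJ$.

Decay acts in two ways. The spin-dependent admixture $G_c$ radiates, giving a jump operator $\sqrt{p\Gamma}A_c/\Delta$. Also, jumps into $|1\rangle$ occur at rate $\Gamma p^2$ and last a random time of mean square $2/\Gamma^2$. This second process is motionally narrowed, as in Jiang et al (2008). The exchange operator has mean square $3J^2/8$, so the infidelity from decay is

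$$\frac38J^2t\Big(\frac{p\Gamma}{\Delta^2}+\frac{2p^2}\Gamma\Big)=6\pi\Big(\frac{J\Gamma}{\Delta^2}+\frac{2pJ}\Gamma\Big). \tag{7}$$

The leading coherent corrections are the light shift $pA_c^2/\Delta$ and a flip-flop shift of norm $(pJ)^2/2\omega$. Together they give an infidelity of at most about $[8\pi(J/\Delta+pJ/\omega)]^2$.

SHM used a homogeneous width of 0.36 nm, measured for NV⁻, which is 1.1 meV. Read this as a decay rate, so that the lifetime is 0.6 ps. A resonant gate at their effective coupling of 0.7 meV would then last about five lifetimes, and fail. Table 1 shows the detuned gate with the same $\Gamma$.

*Table 1. Estimates for $J=0.1$ meV (a spacing near 27 Å), $\Gamma=1.1$ meV, $\Delta=100$ meV, $\Omega=3$ meV and $\omega/2\pi=3$ GHz. A spin lifetime of 1 ms is assumed for all three spins.*

| Quantity | Estimate |
|---|---|
| Illumination time | 1.5 μs |
| Photons scattered by the control | 550 |
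| Infidelity from decay, equation (7) | $1\times10^{-3}$ |
| Coherent infidelity, worst case | $5\times10^{-3}$ |
| Infidelity from spin relaxation | $3\times10^{-3}$ |

The total is about 1% for each illuminated group of this kind. Neither $\delta_i/\delta_h$ nor the number of gates in the spot appears in it.

## 9. Conclusions

Within the standard SFG model, the number of linked gates in one laser spot is not limited by optical linewidths. Random positions alone let global pulses single out almost any of $N$ qubits, with a number of flashes polynomial in $\ln N$. The same dopants supply a connected network. Exchange need not be faster than excited-state decay.

We have not shown that a large device would work in real diamond, and four qualifications matter.

First, holding the total error fixed in (3) needs a detuning slightly more than proportional to $N$, and flash durations that grow as $\Delta^2$. For P, the two-level description requires $\Delta$ to stay well below the transition energy of about 0.5 eV. Spin relaxation also limits the duration. We have not proved a fault-tolerance threshold.

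Secondly, the model omits ground-state and like-species exchange, Bloch-function oscillations in $J$, hyperfine and dipolar couplings, phonon dephasing and photoionisation. The dipolar term is serious. At 27 Å it is about 2.5 MHz, against $pJ/2\pi\approx5$ MHz in Table 1, and it would have to be refocused.

Thirdly, the theorem needs polarised controls, although Lemma 5 does not. The nearly degenerate ground state of P (Shinei et al 2020) may also shorten its spin lifetime well below that assumed in Table 1.

Fourthly, the couplings must be measured before the sequences can be programmed, and we have not costed that configuring step.

These qualifications change what one should seek in a control dopant. Sharp optical lines and a long-lived excited state can be given up. A stable charge state and a long-lived spin remain essential.

## References

Barrington D A 1989 *J. Comput. Syst. Sci.* **38** 150

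Benjamin S C 2000 *Phys. Rev. A* **61** 020301

Cesa F and Pichler H 2023 *Phys. Rev. Lett.* **131** 170601

Crane E et al 2019 *Phys. Rev. B* **100** 064201 (arXiv:1902.00288)

Deuschel J-D and Pisztora A 1996 *Probab. Theory Relat. Fields* **104** 467

Erdős P 1945 *Bull. Am. Math. Soc.* **51** 898

Gargiulo R, Menta R, Giovannetti V and Zeier R 2026 arXiv:2604.18699

Gauger E M, Rohde P P, Stoneham A M and Lovett B W 2008 *New J. Phys.* **10** 073027 (arXiv:0802.3670)

Ivanyos G, Nagy A B and Rónyai L 2006 arXiv:quant-ph/0608241

Jiang L et al 2008 *Phys. Rev. Lett.* **100** 073001

Liggett T M, Schonmann R H and Stacey A M 1997 *Ann. Probab.* **25** 71

Linden N, Barjat H, Carbajo R J and Freeman R 1999 *Chem. Phys. Lett.* **305** 28

Lloyd S 1993 *Science* **261** 1569

Lovett B W 2006 *New J. Phys.* **8** 69 (arXiv:quant-ph/0508192)

Lubell D 1966 *J. Combin. Theory* **1** 299

Menta R et al 2025 arXiv:2509.09271

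Menta R et al 2026 arXiv:2608.05821

Mossel E and Ross N 2019 *IEEE Trans. Netw. Sci. Eng.* **6** 145

Motlagh D and Wiebe N 2024 *PRX Quantum* **5** 020368 (arXiv:2308.01501)

Ozeri R et al 2005 *Phys. Rev. Lett.* **95** 030403

Pauly J, Le Roux P, Nishimura D and Macovski A 1991 *IEEE Trans. Med. Imaging* **10** 53

Piermarocchi C, Chen P, Sham L J and Steel D G 2002 *Phys. Rev. Lett.* **89** 167402

Proctor T J, Dooley S and Kendon V 2015 *Phys. Rev. A* **91** 012308

Rodriquez R, Fisher A J, Greenland P T and Stoneham A M 2004 *J. Phys.: Condens. Matter* **16** 2757

Shinei C et al 2020 *Phys. Rev. Materials* **4** 024603

Stoneham A M, Fisher A J and Greenland P T 2003 *J. Phys.: Condens. Matter* **15** L447

Stoneham A M, Harker A H and Morley G W 2009 arXiv:0904.4895

Werner M 2026 arXiv:2607.01227

Yao N Y et al 2012 *Nat. Commun.* **3** 800 (arXiv:1012.2864)
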